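\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\tor}{\operatorname{Tor}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[DG Structure on Trimming Complexes]{A Short Construction of the DG Structure on Trimming Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trimming complexes, DG-algebras, Tor-algebras, free resolutions}
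\subjclass{13D02, 13D07}

\begin{abstract}
We give a short proof of VandeBogert's description of the algebra structure on an iterated trimming complex of length $3$. The trimming complex maps to the resolution being trimmed, and the kernel of this map is exact. Lifting the product along the map yields all nine multiplication formulas at once. The argument works over any commutative ring and allows the resolution being trimmed to have any length.
\end{abstract}

\maketitle

\section{Introduction}

Consider a regular local ring $(R,\m,\Bbbk)$ and a quotient $R/I$ of projective dimension $3$. Buchsbaum and Eisenbud \cite{BE} proved that the minimal free resolution of $R/I$ is a commutative, associative differential graded (DG) algebra. The resulting algebras $\tor^R_\bullet(R/I,\Bbbk)$ were classified by Weyman \cite{W} and by Avramov, Kustin, and Miller \cite{AKM}, and Avramov \cite{A} asked which values of their numerical invariants occur. Christensen, Veliche, and Weyman \cite{CVW} produced many examples by \emph{trimming} an ideal, that is, by replacing a generator $y$ with $\m y$.

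More generally, one may replace several generators $y_1,\dots,y_t$ with $\mfa_1y_1,\dots,\mfa_ty_t$, for suitable ideals $\mfa_i$. VandeBogert \cite{Vtrim} resolved the new quotient by the \emph{iterated trimming complex} $T$, which is built from resolutions $F$ of $R/I$ and $G^i$ of $R/\mfa_i$. The main theorem of \cite{V}, Theorem 3.2 there, says that if $F$ and the $G^i$ are DG-algebras of length $3$, then $T$ is a DG-algebra whose product is given by nine formulas in terms of theirs. Some product on $T$ exists by \cite{BE}, so the content of the theorem lies in the formulas. They are used to compute Tor-algebras in \cite{V,Vgolod}, and Ferraro and Hardesty \cite{FH} worked them out for ideals of pfaffians. To our knowledge the only proof is the original one, which verifies the Leibniz rule for each of the nine formulas in turn.

In this paper we replace those verifications with a single lifting step. There is a chain map $\varphi\colon T\to F$ whose kernel is exact (Lemma \ref{lem:phi}). To multiply $a,b\in T$, we form $\varphi(a)\varphi(b)$ and regard it as an element of $T$. Its failure to satisfy the Leibniz rule is a cycle in $\ker\varphi$, so it can be corrected by an element of $\ker\varphi$. The nine formulas are the components of this one equation (Theorem \ref{thm:main}). The proof also gives a little more than \cite{V}: the ring is arbitrary, $F$ may have any length, and $\varphi$ is a homomorphism of DG-algebras.

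The method is a relative form of two arguments of Buchsbaum and Eisenbud \cite[Propositions 1.1 and 1.3]{BE}, who construct a product by lifting cycles and deduce associativity from the injectivity of the last differential. We run these arguments in $\ker\varphi$ rather than in $T$, and this is what keeps track of the product of $F$. For minimal $F$ and $G^i$, the reduction of $\varphi$ modulo $\m$ appears in \cite[Corollary 3.5]{V} as a consequence of the formulas. Other constructions of products on mapping cones are due to Herzog and Takayama \cite{HT} and to Geller, Martin, Mastroeni, and Potts-Rubin \cite{GMMP}. They start from a homomorphism of DG-modules, which is not part of the data here. Our proof does not depend on any of the results just cited.

Section \ref{sec:background} fixes notation and recalls the complex $T$. Section \ref{sec:algebra} contains the theorem and its proof. Section \ref{sec:example} gives an example, which also shows that two signs in the formulas printed in \cite{V} have to be reversed.

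\section{Background and Conventions}\label{sec:background}

We follow the sign conventions of \cite{V}, with lighter notation. In particular, we omit the subscripts on differentials and write $e_i$ for the element called $e_0^i$ there.

\begin{notation}
From now on $R$ is any commutative ring. Complexes are zero in negative degrees, and a free resolution of a quotient of $R$ has $R$ in degree $0$. The degree of a homogeneous element $a$ is $|a|$.
\end{notation}

\begin{definition}
A \emph{DG-algebra} is a complex $(A,d)$ of free $R$-modules with $A_0=R$, together with a graded, associative, $R$-bilinear product that extends scalar multiplication and satisfies
\[
d(ab)=d(a)b+(-1)^{|a|}a\,d(b),\qquad ba=(-1)^{|a||b|}ab,\qquad a^2=0\ \text{ for $|a|$ odd}.
\]
We call the first identity the \emph{Leibniz rule} and the other two \emph{commutativity}.
\end{definition}

\begin{setup}\label{setup}
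Let $(F,d)$ be a free resolution of $R/I$, with a decomposition into free modules
\[
F_1=F_1'\oplus Re_1\oplus\dots\oplus Re_t .
\]
Let $p\colon F_1\to F_1'$ be the projection, let $\pi^i\colon F_1\to R$ be the coefficient of $e_i$, and put $y_i=d(e_i)$. For each $i$, fix an ideal $\mfa_i\supseteq\pi^id(F_2)$ and a free resolution $(G^i,m)$ of $R/\mfa_i$. Put
\[
J=d(F_1')+\mfa_1y_1+\dots+\mfa_ty_t .
\]
Fix maps $q^i\colon F_{n+1}\to G^i_n$, for $n\geq1$, such that
\begin{equation}\label{eq:q}
mq^i=\pi^id\ \text{ on } F_2,\qquad mq^i=q^id\ \text{ on } F_n \text{ for } n\geq3 .
\end{equation}
Such maps exist because $F$ is free and $G^i$ resolves $R/\mfa_i$. Finally, write $G_n=\bigoplus_iG^i_n$ and $q=\sum_iq^i$.
\end{setup}

\begin{definition}[\cite{Vtrim}]
The \emph{iterated trimming complex} $(T,\ell)$ has
\[
T_0=R,\qquad T_1=F_1'\oplus G_1,\qquad T_n=F_n\oplus G_n\quad(n\geq2),
\]
and differential
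\[
\ell=\begin{cases}
d&\text{on }F_1',\\
pd-q&\text{on }F_2,\\
d+(-1)^{n-1}q&\text{on }F_n,\ n\geq3,
\end{cases}
\qquad
\ell=\begin{cases}
-y_im&\text{on }G_1^i,\\
m&\text{on }G_n,\ n\geq2.
\end{cases}
\]
\end{definition}

The identities \eqref{eq:q} give $\ell^2=0$. For instance, on $F_2$ one has $\ell^2=dpd+\sum_iy_i\pi^id=d^2$.

\begin{notation}
For $a\in T$ of positive degree, $[a]_k$ is the component of $a$ in $G^k$. A dot always denotes the product on $T$. Products in $F$ or in $G^i$ are written by juxtaposition.
\end{notation}

\section{Algebra Structure on Iterated Trimming Complexes}\label{sec:algebra}

We first compare $T$ with $F$. Define $\varphi\colon T\to F$ to be the identity on $R$, on $F_1'$, and on $F_n$ for $n\geq2$, to be zero on $G_n$ for $n\geq2$, and by
\[
\varphi(g)=-m(g)e_i\qquad\text{for } g\in G^i_1 .
\]

\begin{lemma}\label{lem:phi}
The map $\varphi$ is a chain map. Its kernel $N$ is exact, and $N_n=G_n$ for $n\geq2$.
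\end{lemma}

\begin{proof}
Outside degree $2$, the equality $\varphi\ell=d\varphi$ is immediate from the definitions. On $G_2$ both sides vanish, since $m^2=0$. For $f\in F_2$, \eqref{eq:q} gives
\[
\varphi\ell(f)=pd(f)+\sum_i\pi^id(f)\,e_i=d(f).
\]
The kernel is the direct sum over $i$ of the complexes
\[
\cdots\to G^i_3\xrightarrow{\ m\ }G^i_2\xrightarrow{\ m\ }\ker(m\colon G^i_1\to R)\to0,
\]
and these are exact because each $G^i$ is a resolution.
\end{proof}

\begin{remark}
The lemma reproves the theorem of \cite{Vtrim} that $T$ resolves $R/J$. Indeed, $T$ has the same homology as $\varphi(T)$. This is the subcomplex of $F$ obtained by shrinking $F_1$ to $F_1'\oplus\bigoplus_i\mfa_ie_i$, and its only homology is $R/J$, in degree $0$.
\end{remark}

When $R$ is regular local and $F$ has length $3$, the next result is \cite[Theorem 3.2]{V}, with the same numbering of the formulas. Remark \ref{rk:compare} compares the two statements.

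\begin{theorem}\label{thm:main}
In Setup \ref{setup}, suppose that $F,G^1,\dots,G^t$ are DG-algebras and that each $G^i$ has length at most $3$. Then $T$ is a DG-algebra under a product satisfying
\begin{enumerate}[\rm(A)]
\item $\varphi(a\cdot b)=\varphi(a)\varphi(b)$ for all $a,b\in T$, and
\item $a\cdot b=-y_i\,ab$ for all $a,b\in G^i$ of positive degree.
\end{enumerate}
Explicitly, let $i\neq j$, and take
\[
f,f'\in F_1',\quad g,g'\in G^i_1,\quad h\in G^j_1,\quad f_2\in F_2,\quad g_2\in G^i_2,\quad h_2\in G^j_2 .
\]
Then the following formulas hold, where in each line $c=\sum_{k=1}^tc^k$ with $c^k\in G^k$.
\begin{enumerate}[\rm(1)]
\item $f\cdot f'=ff'+c$, where $m(c^k)=q^k(ff')$.
\item $f\cdot g=m(g)\,e_if+c$, where $m(c^k)=m(g)q^k(e_if)+\delta_{ik}\,d(f)g$.
\item $g\cdot g'=-y_i\,gg'$.
\item $g\cdot h=m(g)m(h)\,e_ie_j+c$, where
\[
m(c^k)=m(g)m(h)q^k(e_ie_j)+\delta_{ik}\,y_jm(h)g-\delta_{jk}\,y_im(g)h .
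\]
\item $f\cdot f_2=ff_2+c$, where
\[
m(c^k)=-q^k(ff_2)-[f\cdot pd(f_2)]_k+\sum_r[f\cdot q^r(f_2)]_k .
\]
\item $f\cdot g_2=c$, where $m(c^k)=\delta_{ik}\,d(f)g_2-[f\cdot m(g_2)]_k$.
\item $g\cdot g_2=-y_i\,gg_2$.
\item $g\cdot h_2=c$, where $m(c^k)=-\delta_{jk}\,y_im(g)h_2-[g\cdot m(h_2)]_k$.
\item $g\cdot f_2=-m(g)\,e_if_2+c$, where
\[
m(c^k)=m(g)q^k(e_if_2)+[pd(f_2)\cdot g]_k-\delta_{ik}\,y_i\,g\,q^i(f_2)+\sum_{r\neq i}[g\cdot q^r(f_2)]_k .
\]
\end{enumerate}
In {\rm(1)}, {\rm(2)}, and {\rm(4)} for $i<j$, one may use any solutions $c^k$ that are bilinear in the two factors, and alternating in case {\rm(1)}. These choices determine the product.
\end{theorem}

\begin{proof}
\textbf{Construction.} Choose bases of the summands $F_1'$, $F_n$ ($n\geq2$), and $G^i_n$ ($n\geq1$) of $T$, and let $T_0=R$ act by scalars. By induction on $n\geq2$, we define the products of total degree $n$ so that they satisfy (A), (B), commutativity, and the Leibniz rule
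\[
\ell(a\cdot b)=L(a,b),\qquad\text{where }\ L(a,b):=\ell(a)\cdot b+(-1)^{|a|}a\cdot\ell(b).
\]
These conditions hold trivially when one factor is a scalar.

Let $a,b$ be basis elements of positive degree with $|a|+|b|=n$. Then $L(a,b)$ is already defined. Put $u=\varphi(a)\varphi(b)\in F_n\subseteq T_n$, so that $\varphi(u)=u$. The Leibniz rule and (A) in degree $n-1$ give
\begin{align*}
\ell L(a,b)&=(-1)^{|a|-1}\ell(a)\cdot\ell(b)+(-1)^{|a|}\ell(a)\cdot\ell(b)=0,\\
\varphi L(a,b)&=(d\varphi(a))\,\varphi(b)+(-1)^{|a|}\varphi(a)\,(d\varphi(b))=d(u)=\varphi\ell(u).
\end{align*}
So $L(a,b)-\ell(u)$ is a cycle in $N$. By Lemma \ref{lem:phi}, there is $c\in N_n=G_n$ with
\begin{equation}\label{eq:lift}
m(c)=L(a,b)-\ell(u).
\end{equation}
For any such $c$, the product $a\cdot b:=u+c$ satisfies (A) and the Leibniz rule.

We now choose $c$ so that (B) and commutativity hold as well. Suppose that $a$ and $b$ lie in the same $G^i$. Then $u=0$, since $\varphi(a),\varphi(b)\in Re_i$. Moreover $\ell(a)\cdot b=-y_i\,m(a)b$, by the definition of $\ell$ if $|a|=1$ and by (B) in degree $n-1$ otherwise. Likewise $a\cdot\ell(b)=-y_i\,a\,m(b)$. Hence $L(a,b)=m(-y_i\,ab)$, and we take $c=-y_i\,ab$. For the other pairs, note that exchanging $a$ and $b$ multiplies $u$ and $L(a,b)$ by $(-1)^{|a||b|}$, and that both vanish if $a=b$ has odd degree. We may therefore choose $c$ for one ordering of each pair, use $(-1)^{|a||b|}c$ for the other, and take $c=0$ for odd squares. Extending bilinearly completes the induction.

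\textbf{Associativity.} For homogeneous $a_1,a_2,a_3$, put $\alpha=(a_1\cdot a_2)\cdot a_3-a_1\cdot(a_2\cdot a_3)$. This is zero if some $a_s$ is a scalar. Otherwise $|\alpha|\geq3$, and $\alpha\in N$ by (A) and the associativity of $F$. As $N$ vanishes above degree $3$, we may assume that each $a_s$ has degree $1$. By the Leibniz rule, $\ell(\alpha)$ is then a signed sum of three associators, each with a scalar entry $\ell(a_s)$. So $\alpha$ is a cycle in $N_3$. Since $N$ is exact and $N_4=0$, we get $\alpha=0$.

\textbf{The formulas.} Formulas (3) and (7) are instances of (B). The others all say that $a\cdot b=u+c$, with $u=\varphi(a)\varphi(b)$ and $c$ as in \eqref{eq:lift}. Indeed, both sides of \eqref{eq:lift} lie in $G_{n-1}$, and for $|a|=1$ its component in $G^k$ reads
\begin{equation}\label{eq:master}
m(c^k)=(-1)^nq^k(u)+\ell(a)[b]_k-[a\cdot\ell(b)]_k .
\end{equation}
It remains to substitute the definitions of $\varphi$ and $\ell$. In (9) we have also used commutativity and (3) to rewrite $g\cdot pd(f_2)$ and $g\cdot q^i(f_2)$. The construction allowed any solution of \eqref{eq:lift} in cases (1), (2), and (4), subject only to commutativity. For $n\geq3$ the solution is unique, because $m$ is injective on $G_n$.
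\end{proof}

\begin{remark}\label{rk:compare}
The auxiliary elements $g_2^k$, $g_2^{r,k}$, ${g'}_2^k$, and ${g'}_2^{r,k}$ in formulas (5), (6), (8), and (9) of \cite[Theorem 3.2]{V} are defined in the course of the proof there. They are the terms $[\,\cdot\,]_k$ above. Apart from misprinted indices, the two lists then agree, with one exception: in the arXiv version of \cite{V}, the right sides of the equations for $m(c^k)$ in (5) and (8) have the opposite sign. The signs given here are forced, since \eqref{eq:master} is a component of the Leibniz rule. Example \ref{ex:signs} shows that the difference matters.
\end{remark}

Reducing (A) modulo the maximal ideal recovers the last assertion of \cite[Corollary 3.5]{V}.

\begin{cor}
In Theorem \ref{thm:main}, suppose that $(R,\m,\Bbbk)$ is local and that each $\mfa_i$ is a proper ideal. Then the map $T\otimes_R\Bbbk\to F\otimes_R\Bbbk$ that kills every $G_n\otimes_R\Bbbk$ with $n\geq1$ and is the identity on the other summands is a homomorphism of DG-algebras over $\Bbbk$.
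\end{cor}

\begin{proof}
Since $m(G^i_1)=\mfa_i\subseteq\m$, this map is $\varphi\otimes_R\Bbbk$.
\end{proof}

\section{An Example}\label{sec:example}

We end with a small case in which the terms $c$ in (5) and (8) are nonzero.

\begin{example}\label{ex:signs}
Let $R=\Bbbk[[x_1,x_2,x_3]]$, where $\Bbbk$ is a field of characteristic different from $2$. Let $F$, $G^1$, and $G^2$ be Koszul complexes on $x_1,x_2,x_3$, with degree $1$ bases $\{e_s\}$, $\{v_s\}$, and $\{w_s\}$. Take $t=2$ and $F_1'=Re_3$, so that $J=(x_1^2,x_1x_2,x_2^2,x_3)$. The following maps satisfy \eqref{eq:q}:
\[
\begin{array}{c|cccc}
&e_1e_2&e_1e_3&e_2e_3&e_1e_2e_3\\ \hline
q^1&-v_2&-v_3&0&v_2v_3+m(v_1v_2v_3)\\
q^2&w_1&0&-w_3&w_3w_1
\end{array}
\]
In (2) and (4) we may choose
\begin{gather*}
e_3\cdot v_s=x_se_1e_3+v_3v_s,\qquad e_3\cdot w_s=x_se_2e_3+w_3w_s,\\
v_r\cdot w_s=x_rx_se_1e_2+x_sv_2v_r+x_rw_sw_1 .
\end{gather*}
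Formulas (5) and (8) then give
\[
e_3\cdot(e_1e_2)=e_1e_2e_3-v_1v_2v_3,\qquad v_r\cdot(w_2w_3)=-x_r\,w_1w_2w_3 .
\]
Reversing the sign of $c$ would change the differentials of these two products by $2m(v_1v_2v_3)$ and $2x_rm(w_1w_2w_3)$. Both are nonzero, so the Leibniz rule would fail.
\end{example}

\end{document}
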